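\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Proof}{{\em Proof. }}
\newcommand{\QED}{\hfill $\Box$ \bigskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\vol}{{\rm vol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}

\title{Picard Numbers of Toric Fano Manifolds \\ with Stable Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n \geq 8$ we construct a toric Fano $n$-fold with
anticanonically stable tangent bundle and Picard number
$\lfloor 5n/4 \rfloor + 1$. This answers in the negative Wuebben's question
whether $n+2$ is the largest possible value. We prove that the new value is
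optimal among iterated toric bundles whose fibers are projective spaces, del
Pezzo varieties or pseudo del Pezzo varieties. We also construct
K\"ahler--Einstein toric Fano manifolds with stable tangent bundle, of
dimension $4h$ and Picard number $5h$.
\end{abstract}

\section{Introduction}

The tangent bundle $T_X$ of an $n$-dimensional complex Fano manifold $X$ is
called {\em stable} if
\[ \frac{c_1({\cal F}) \cdot (-K_X)^{n-1}}{{\rm rk}\, {\cal F}} <
\frac{(-K_X)^n}{n} \]
for all coherent subsheaves ${\cal F} \subset T_X$ with
$0 < {\rm rk}\, {\cal F} < n$. It is natural to ask how large the Picard
number $\rho(X)$ of such a manifold can be.

For toric Fano manifolds, Casagrande proved the inequality $\rho(X) \leq 2n$
\cite{cas}. Equality holds only for powers of the del Pezzo surface of
degree $6$, and the tangent bundle of a nontrivial product is never stable.
Hering, Nill and S\"u\ss{} gave a combinatorial criterion for the stability
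of toric tangent bundles \cite{hns}. Using it, Wuebben constructed for every
$n \geq 4$ a toric Fano $n$-fold with stable tangent bundle and
\begin{equation}
\rho(X) = n+2
\label{old}
\end{equation}
(\cite{wue}, Theorem 7.2). His census, which extends the classification of
Reynolds in dimension $4$ \cite{rey}, shows that (\ref{old}) is the maximum
for $n = 4,5,6$. He left open whether it is the maximum in every dimension.

The aim of this paper is to show that it is not, and that $\rho(X) - n$ can
grow linearly with $n$. We prove the following statements.
\bigskip

{\bf I} : Let $h \geq 2$ and $n \geq 4h$. Then there exists a toric Fano
$n$-fold $X$ with stable tangent bundle and $\rho(X) = n+h+1$ (Theorem
\ref{main}). In particular, the value
\begin{equation}
\rho(X) = \lfloor 5n/4 \rfloor + 1
\label{new}
\end{equation}
occurs for all $n \geq 8$, and it exceeds (\ref{old}) in all these
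dimensions.
\medskip

{\bf II} : For every $h \geq 2$ there exists a K\"ahler--Einstein toric Fano
manifold of dimension $4h$ and Picard number $5h$ with stable tangent bundle
(Theorem \ref{ke}). So $\rho(X) - n$ is unbounded even among
K\"ahler--Einstein toric Fano manifolds which are not products.
\medskip

{\bf III} : Call a toric Fano manifold a {\em tower} if it is an iterated
toric bundle whose fibers are projective spaces, del Pezzo varieties or
pseudo del Pezzo varieties. For every $n \geq 4$, the number (\ref{new}) is
the largest Picard number of an $n$-dimensional tower with stable tangent
bundle (Corollary \ref{sharp}).
\bigskip

Wuebben's manifolds and those in I and II are towers. We do not prove that
(\ref{new}) is an upper bound for arbitrary toric Fano manifolds with stable
tangent bundle.

The closest earlier construction is that of \cite{wue}. It twists one del
Pezzo surface of degree $6$ over a product of projective lines. The reduction
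of stability to inequalities between integrals, with one sign condition for
each twist, is also found there for that family. Our new step is to join many
such surfaces into a chain by means of projective planes. We then control the
integrals by an estimate which reproduces itself along the chain.

Sections 2 and 3 contain the facts we need about toric Fano manifolds and
towers. The chains are defined in Section 4. We compute the degrees of their
invariant divisors in Section 5 and prove stability in Section 6. Section 7
treats closed chains, which are K\"ahler--Einstein. The upper bound for
towers is proved in Section 8.

\section{Toric Fano manifolds and stability}

Let $N$ be a lattice of rank $n$ with dual lattice $M$. For a toric Fano
manifold $X$ with fan in $N_{\RR}$, we write $G(X)$ for the set of primitive
generators of its rays. Then $\rho(X) = |G(X)| - n$, and the fan is the
normal fan of the polytope
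\[ P = P(X) = \{ m \in M_{\RR} \; : \; \langle m, v \rangle \geq -1
\mbox{ for all } v \in G(X) \}. \]
Denote by $P_v$ the facet on which $\langle m, v \rangle = -1$. Volumes in
rational affine subspaces are normalized so that the lattice parallel to the
subspace has covolume $1$.

\begin{defi}
{\rm The {\em weight} of a generator $v \in G(X)$ and the {\em weight} of a
linear subspace $V \subset N_{\RR}$ are
\[ w(v) = \frac{\vol (P_v)}{\vol (P)}, \qquad
w(V) = \sum_{v \in G(X) \cap V} w(v). \]}
\end{defi}

The number $w(v)$ is the anticanonical degree of the invariant divisor of
$v$, divided by $(-K_X)^n/n$. Cutting $P$ into pyramids with apex $0$, one
gets $w(N_{\RR}) = n$.

\begin{theo}
{\rm (\cite{hns}, Proposition 1.2; see also \cite{wue}, Proposition 2.1)}
The bundle $T_X$ is stable if and only if $w(V) < \dim V$ for every subspace
$0 \neq V \neq N_{\RR}$ spanned by elements of $G(X)$.
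\label{crit}
\end{theo}

We also need the following standard inequality. For primitive relations, it
is the positivity of the degree in the sense of Batyrev \cite{bat}.

\begin{prop}
Let $S$ and $T$ be disjoint subsets of $G(X)$ such that $S \neq \emptyset$
and $T$ generates a cone of the fan. If
\[ \sum_{v \in S} v = \sum_{u \in T} b_u u, \]
then $\sum_{u \in T} b_u < |S|$.
\label{degree}
\end{prop}

\Proof Choose a maximal cone containing $T$, and let $m$ be the corresponding
vertex of $P$. Pairing the relation with $-m$ gives $\sum b_u \leq |S|$. In
the case of equality, all elements of $S \cup T$ would be generators of this
cone. This is impossible, because these generators are linearly independent.
\QED

\section{Towers}

\begin{defi}
{\rm (cf. \cite{vk,ewald}) Let $e_1, \ldots, e_{2k}$ be a basis of a lattice
$(k \geq 1)$, and put $e_0 = -e_1 - \cdots - e_{2k}$. The {\em del Pezzo
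variety} $V^{2k}$ is the toric Fano manifold with generators
$\pm e_0, \ldots, \pm e_{2k}$. The {\em pseudo del Pezzo variety}
$\tilde{V}^{2k}$ is the toric Fano manifold with the same generators except
$-e_0$. A {\em block} is one of the manifolds $\PP^k$, $V^{2k}$,
$\tilde{V}^{2k}$ $(k \geq 1)$.}
\end{defi}

\begin{exam}
{\rm The surfaces $V^2$ and $\tilde{V}^2$ are the del Pezzo surfaces of
degrees $6$ and $7$. We denote the centrally symmetric hexagon $P(V^2)$ by
$H$.}
\end{exam}

\begin{defi}
{\rm A toric Fano manifold $X$ is a {\em tower} with blocks
$F_1, \ldots, F_r$ if there is a partition
$G(X) = G_1 \cup \cdots \cup G_r$ with the following properties, where $N_i$
is the sublattice generated by $G_1 \cup \cdots \cup G_i$ and $N_0 = 0$:

(i) $N_i/N_{i-1}$ is the lattice of $F_i$, and $G_i$ maps bijectively onto
$G(F_i)$;

(ii) a subset $S \subset G(X)$ generates a cone of the fan of $X$ if and only
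if, for every $i$, the image of $S \cap G_i$ generates a cone of the fan of
$F_i$.}
\end{defi}

This is the usual description of the fan of an iterated toric fiber bundle
with successive fibers $F_1, \ldots, F_r$. By induction on $i$, every element
of $N_i$ is a non-negative integral combination of elements of
$G_1 \cup \cdots \cup G_i$ which generate a cone of the fan.

\begin{prop}
Let $X$ be a tower.

{\rm (i)} If $F_i = \PP^k$, then there is a relation
\begin{equation}
\sum_{v \in G_i} v = \sum_{u \in G_1 \cup \cdots \cup G_{i-1}} b_{i,u}\, u,
\qquad b_{i,u} \in \ZZ_{\geq 0}, \quad \sum_u b_{i,u} \leq k.
\label{twist}
\end{equation}

{\rm (ii)} If $F_i$ is $V^{2k}$ or $\tilde{V}^{2k}$, then every linear
relation among the generators of $F_i$ holds among the corresponding elements
of $G_i$.

{\rm (iii)} The relations in {\rm (i)} and {\rm (ii)} span the space of
linear relations among the elements of $G(X)$.
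\label{relations}
\end{prop}

\Proof (i) The left side of (\ref{twist}) lies in $N_{i-1}$. Express it in a
cone of the fan and apply Proposition \ref{degree}.

(ii) Let $A = \{ j \; : \; -e_j \in G(F_i) \}$, so that $|A| \geq k+1$. The
relations among the generators of $F_i$ are spanned by
\[ \lambda \; : \; e_0 + \cdots + e_{2k} = 0, \qquad
\lambda_j \; : \; e_j + (-e_j) = 0 \quad (j \in A). \]
For $I, J \subset A$ with $|J| = k$ and $|I| = k+1$, the relations
$\lambda - \sum_{j \in J} \lambda_j$ and $\sum_{j \in I} \lambda_j - \lambda$
read
\begin{equation}
\sum_{j \notin J} e_j = \sum_{j \in J} (-e_j), \qquad
\sum_{j \in I} (-e_j) = \sum_{j \notin I} e_j.
\label{one}
\end{equation}
For $I = J \cup \{ j \}$ their sum is $\lambda_j$. Hence the relations
(\ref{one}) also span.

In each relation (\ref{one}), the $k$ generators on the right generate a cone
of $F_i$. Indeed, a linear function which takes the values $1$, $-1$, $0$ on
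$k$, $k$ and one of the vectors $e_j$ respectively belongs to $P(F_i)$. It can
be chosen equal to $-1$ on the $k$ generators in question.

Now lift such a relation to $G_i$. The left side minus the right side lies in
$N_{i-1}$, so it equals a non-negative integral combination $\sum b_u u$ of
generators of a cone in $N_{i-1}$. Proposition \ref{degree} gives
$k + \sum b_u < k+1$. Therefore all $b_u$ vanish.

(iii) Given a relation, take the largest $i$ such that it involves $G_i$. Its
part supported on $G_i$ is a relation among the generators of $F_i$. Subtract
the corresponding relation from (i) or (ii), and repeat. \QED

\section{Chains of del Pezzo surfaces}

Fix integers $h \geq 2$ and $n \geq 4h$. There are unique integers
$p > q \geq 0$ such that
\[ p + q = n - 4h + 1, \qquad p - q \in \{ 1,2 \}. \]

\begin{defi}
{\rm Let $G(h,n)$ be the following set of vectors:

(i) for $a = 1, \ldots, h$, six vectors $\pm x_a, \pm y_a, \pm z_a$ with
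$x_a + y_a + z_a = 0$;

(ii) for $a = 1, \ldots, h-1$, a {\em triple} of vectors with sum
$x_{a+1} - x_a$;

(iii) $p$ {\em pairs} of vectors with sum $x_1$, $q$ pairs with sum $-x_1$,
and one pair with sum $-x_h$.

The lattice $N$ is freely generated by all $x_a$ and $y_a$, two vectors from
each triple, and one vector from each pair. Its rank is
$2h + 2(h-1) + p + q + 1 = n$.}
\label{chain}
\end{defi}

\begin{prop}
There is a toric Fano $n$-fold $X(h,n)$ whose set of generators is $G(h,n)$.
It is a tower, and its Picard number is $n+h+1$.
\label{fano}
\end{prop}

\Proof Let $P$ be defined by the inequalities $\langle m,v \rangle \geq -1$
for $v \in G(h,n)$, and put $t_a = \langle m, x_a \rangle$. The inequalities
from \ref{chain}(i) say that the restriction of $m$ to the span of the $x_a$
and $y_a$ lies in $H^h$. In particular, $|t_a| \leq 1$.

Fix a point of $H^h$. For $v$ in one triple or pair, the numbers
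$\langle m,v \rangle + 1$ are arbitrary non-negative numbers with a prescribed
sum. This sum is $3 + t_{a+1} - t_a$, $2 \pm t_1$ or $2 - t_h$, so it is at
least $1$. Thus $P$ maps onto $H^h$, and every fiber is a product of triangles
and segments of positive size.

It follows that the inequalities which are equalities at a vertex of $P$ are
given by two neighboring vectors from each sextuple and all but one vector
from each triple and pair. All such choices occur, and each is a basis of $N$.
So the normal fan of $P$ is regular, its set of generators is $G(h,n)$, and
$P$ is its anticanonical polytope. The resulting Fano manifold is a tower with
$h$ blocks $V^2$, followed by $h-1$ blocks $\PP^2$ and $p+q+1$ blocks $\PP^1$.
Its Picard number is $4h + (h-1) + (p+q+1) = n+h+1$. \QED

For the proof of stability, it is convenient to group the generators
differently.

\begin{defi}
{\rm A {\em cell} $C$ is the set of $k_C + 1$ lines in $N_{\RR}$ spanned by
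the vectors in one row of the following table. We attach to it a vector
$\tau_C$ and a function $L_C$ on $[-1,1]^h$.
\[
\begin{array}{l|c|c|c}
\mbox{vectors} & k_C & \tau_C & L_C \\ \hline
y_a, \; z_a & 1 & -x_a & 2 - |t_a| \\
\mbox{a pair with sum } \pm x_a & 1 & \pm x_a & 2 \pm t_a \\
\mbox{the $a$-th triple} & 2 & x_{a+1} - x_a & 3 + t_{a+1} - t_a
\end{array}
\]
We say that $C$ is {\em attached} to the index $a$, and write $C \sim a$, if
$x_a$ occurs in $\tau_C$.}
\end{defi}

\begin{rem}
{\rm Every generator lies on exactly one line among the lines $\RR x_a$ and
the lines of the cells. Let $U$ be the span of $x_1, \ldots, x_h$. Then
$N_{\RR}/U$ is a direct sum of subspaces of dimensions $k_C$, one for each
cell. Any $k_C$ lines of $C$ span the corresponding summand. The span of all
$k_C + 1$ lines in $N_{\RR}$ contains $\tau_C$.}
\label{cells}
\end{rem}

\section{Degrees of the invariant divisors}

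Let $P = P(X(h,n))$. The map $m \mapsto t = (t_1, \ldots, t_h)$ sends $P$ onto
$[-1,1]^h$. Its fiber over $t$ is the product, over all cells $C$, of standard
$k_C$-simplices dilated by the factors $L_C(t)$. For the cell of $y_a, z_a$,
this simplex is the segment
\[ |\langle m, y_a \rangle| \leq 1, \qquad
|t_a + \langle m, y_a \rangle| \leq 1. \]
So the volume of the fiber is
\[ \Phi(t) = \prod_C \frac{L_C(t)^{k_C}}{k_C!}. \]

\begin{defi}
{\rm Denote by $\EE_{\Phi}$ the mean value with respect to the probability
measure $\Phi(t)\,dt/\vol(P)$ on $[-1,1]^h$. For a cell $C$ and an index $a$
with $C \sim a$, put
\[ w_C = k_C\, \EE_{\Phi} \left[ \frac{1}{L_C} \right], \qquad
\sigma_{C,a} = - k_C\, \EE_{\Phi} \left[ \frac{t_a}{L_C}\,
\frac{\partial L_C}{\partial t_a} \right]. \]
Let $\sigma_C$ be the sum of the $\sigma_{C,a}$ over the indices to which $C$
is attached.}
\end{defi}

\begin{prop}
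Every line of a cell $C$ has weight $w_C$. Moreover,
\[ (k_C + 1)\, w_C = k_C + \sigma_C, \qquad
w(\RR x_a) = 1 - \sum_{C \sim a} \sigma_{C,a}. \]
\label{weights}
\end{prop}

\Proof For almost all $t$, the generators on a given line of $C$ cut out
exactly one facet of the simplex belonging to $C$. This is clear for pairs and
triples. For the cell of $y_a, z_a$, the two ends of the segment lie on
$P_{y_a}$ and $P_{z_a}$ if $t_a > 0$, and on $P_{-y_a}$ and $P_{-z_a}$ if
$t_a < 0$. Replacing the simplex by a facet multiplies the volume of the fiber
by $k_C/L_C$. Each generator in a cell forms, together with
$x_1, \ldots, x_h$, a part of a basis of $N$. So integration over $t$ gives
the lattice volume of the facets of $P$. This proves the first statement.

The function $L_C - (k_C+1)$ is positively homogeneous of degree $1$. Hence
$\sum_a t_a\, \partial L_C/\partial t_a = L_C - (k_C+1)$ almost everywhere,
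and $\sigma_C = (k_C+1) w_C - k_C$.

Finally, $\vol(P_{x_a}) + \vol(P_{-x_a})$ is the integral of $\Phi$ over the
two faces $t_a = \pm 1$ of the cube. It equals
\[ \int_{[-1,1]^h} \frac{\partial (t_a \Phi)}{\partial t_a}\, dt
= \vol(P) \Bigl( 1 - \sum_{C \sim a} \sigma_{C,a} \Bigr). \]
\QED

We shall prove that all $\sigma_{C,a}$ are positive by integrating out the
variables from the two ends of the chain. The functions which appear in this
process belong to the following class.

\begin{defi}
{\rm A function $f$ on $[-1,1]$ is {\em admissible} if either $f(t) = 2+t$, or
\[ f(t) = \EE\, (B+t)^2, \]
where $B$ is a random variable with $2 \leq B \leq 4$ and expectation
$\EE\, B \leq 3$.}
\end{defi}

\begin{prop}
Let $f$ be admissible. Let $\kappa$ be a positive continuous even function on
$[-1,1]$ which is non-increasing on $[0,1]$. Let $T$ be a random variable with
density proportional to $\kappa f$. Then

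{\rm (i)} $0 < \EE\, T \leq 1/3$;

{\rm (ii)} the function $t \mapsto \EE\, (3 - T + t)^2$ is admissible;

{\rm (iii)} $\EE\, [T(c - T)] > 0$ for all $c > 2$, and also for $c = 2$ if
$f$ is quadratic.
\label{step}
\end{prop}

\Proof Write $f = A_0 + A_1 t + A_2 t^2$ and
$\mu_j = \int_{-1}^1 t^j \kappa(t)\, dt$. Then $A_2 \geq 0$ and
$0 < A_1 \leq A_0$, because $2B \leq B^2$. Chebyshev's integral inequality on
$[0,1]$ gives $\mu_2 \leq \mu_0/3$. Therefore
\[ 0 < \EE\, T = \frac{A_1 \mu_2}{A_0 \mu_0 + A_2 \mu_2} \leq \frac{1}{3}. \]
This proves (i), and (ii) follows with $B = 3 - T$.

The number in (iii) is a positive multiple of
\[ \int_{-1}^1 t^2\, (cA_1 - A_0 - A_2 t^2)\, \kappa(t)\, dt. \]
If $f = 2+t$, the expression in parentheses is $c-2$. If $f$ is quadratic and
$c \geq 2$, it is at least
\[ 4\, \EE\, B - \EE\, B^2 - 1 = 3 - \EE\, (B-2)^2
\geq 3 - 2\, \EE\, (B-2) \geq 1. \]
\QED

\begin{theo}
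For every cell $C$ one has $w_C < 1$, and $\sigma_{C,a} > 0$ whenever
$C \sim a$.
\label{positive}
\end{theo}

\Proof Put $\kappa_1(t) = (2-|t|)(4-t^2)^q$, and $\kappa_a(t) = 2 - |t|$ for
$a \geq 2$. Up to a constant factor, $\Phi$ equals
\[ (2+t_1)^{p-q}\, (2 - t_h) \prod_{a=1}^h \kappa_a(t_a)
\prod_{a=1}^{h-1} (3 + t_{a+1} - t_a)^2. \]
Define functions $f_a, g_a$ and independent random variables $T_a, T_a'$, with
densities proportional to $\kappa_a f_a$ and $\kappa_a g_a$, by the recursions
\[ f_1(t) = (2+t)^{p-q}, \qquad f_{a+1}(t) = \EE\, (3 - T_a + t)^2, \]
\[ g_h(t) = 2+t, \qquad g_{a}(t) = \EE\, (3 - T_{a+1}' + t)^2. \]
All these functions are admissible by \ref{step}(ii). Integrating $\Phi$ from
both ends, we obtain two facts about the measure $\Phi\, dt/\vol(P)$:

(a) the density of $t_a$ is proportional to $\kappa_a(t) f_a(t) g_a(-t)$;

(b) the density of $(t_a, -t_{a+1})$ is proportional to that of
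$(T_a, T_{a+1}')$ multiplied by $(3 - T_a - T_{a+1}')^2$.
\medskip

Let $C$ be the cell of the $a$-th triple. Write $T = T_a$, $T' = T_{a+1}'$ and
$L = 3 - T - T'$. By (b) and \ref{step}(i),
\[ w_C = \frac{2\, \EE\, L}{\EE\, L^2} \leq \frac{2}{\EE\, L}
\leq \frac{6}{7}. \]
Also
\[ \sigma_{C,a} = \frac{2\, \EE\, [T(3 - \EE\, T' - T)]}{\EE\, L^2}, \qquad
\sigma_{C,a+1} = \frac{2\, \EE\, [T'(3 - \EE\, T - T')]}{\EE\, L^2}. \]
Both numbers are positive by \ref{step}(iii), since $3 - \EE\, T'$ and
$3 - \EE\, T$ are at least $8/3$.

For the remaining cells, $k_C = 1$ and $L_C > 1$ almost everywhere, so
$w_C < 1$. We check the sign of $\sigma_{C,a}$ for each kind of cell, using
(a).

For the cell of $y_a, z_a$, we have
$\sigma_{C,a} = \EE_{\Phi} [\, |t_a|/(2 - |t_a|)\, ] > 0$.

For the pair with sum $-x_h$, the number
$\sigma_{C,h} = \EE_{\Phi} [t_h/(2-t_h)]$ is a positive multiple of
$\EE\, T_h$, which is positive.

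For a pair with sum $x_1$, the substitution $t \mapsto -t$ shows that
$\sigma_{C,1} = -\EE_{\Phi} [t_1/(2+t_1)]$ is a positive multiple of
\[ \EE\, [\, T_1' (2 - T_1')^{p-q-1} ]. \]
If $p-q = 1$, this is positive by \ref{step}(i). If $p-q = 2$, it is positive
by \ref{step}(iii), because $g_1$ is quadratic for $h \geq 2$.

For a pair with sum $-x_1$ we have $q \geq 1$, and
$\sigma_{C,1} = \EE_{\Phi} [t_1/(2-t_1)]$ is a positive multiple of
\[ \int_{-1}^1 t\, (2-|t|)(4-t^2)^{q-1}\, \psi(t)\, dt, \qquad
\psi(t) = (2+t)^{p-q+1}\, \EE\, (B-t)^2, \]
where $B = 3 - T_2'$. Almost surely $B > 2$, and then
\[ (2+t)(B-t) > (2-t)(B+t) > 0 \qquad (0 < t \leq 1). \]
As $p-q+1 \geq 2$, it follows that $\psi(t) > \psi(-t)$ for $0 < t \leq 1$. So
the integral is positive. \QED

\section{Stability of chains}

\begin{theo}
For all $h \geq 2$ and $n \geq 4h$, the toric Fano $n$-fold $X(h,n)$ of Picard
number $n+h+1$ has stable tangent bundle.
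\label{main}
\end{theo}

\Proof Let $V \subset N_{\RR}$ be a subspace spanned by generators. Put
$S = \{ a \; : \; x_a \in V \}$, and let $j_C$ be the number of lines of the
cell $C$ contained in $V$. Call $C$ {\em full} if $j_C = k_C + 1$.

If $C$ is full, then $\tau_C \in V$. So there are two possibilities for a full
cell. Either all indices to which it is attached belong to $S$, or it is the
cell of a triple and neither of its two indices belongs to $S$. Call the full
cells of the second kind {\em outer}.

The vectors $x_a$ $(a \in S)$ and the vectors $\tau_C$ of the outer cells lie
in $V \cap U$. They are linearly independent, since the $\tau_C$ are distinct
differences $x_{a+1} - x_a$ with $a, a+1 \notin S$. Together with Remark
\ref{cells}, this gives
\[ \dim V \geq |S| + \sum_{C\ {\rm outer}} 1 + \sum_{C\ {\rm full}} k_C +
\sum_{C\ {\rm not\ full}} j_C. \]
By Proposition \ref{weights},
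\[ w(V) = \sum_{a \in S} \Bigl( 1 - \sum_{C \sim a} \sigma_{C,a} \Bigr) +
\sum_{C\ {\rm full}} (k_C + \sigma_C) + \sum_{C\ {\rm not\ full}} j_C w_C. \]
The numbers $\sigma_{C,a}$ of the full cells which are not outer cancel in
this sum. Hence
\begin{equation}
\dim V - w(V) \geq
\sum_{C\ {\rm not\ full}} \Bigl( j_C (1 - w_C) +
\sum_{a \in S,\; C \sim a} \sigma_{C,a} \Bigr) +
\sum_{C\ {\rm outer}} (1 - \sigma_C).
\label{defect}
\end{equation}
By Theorem \ref{positive}, the numbers $1 - w_C$, $\sigma_{C,a}$ and
$1 - \sigma_C = (k_C+1)(1 - w_C)$ are positive.

Assume that $w(V) \geq \dim V$. Then the right side of (\ref{defect})
vanishes. So there are no outer cells, $j_C = 0$ for every cell which is not
full, and every cell attached to an element of $S$ is full. If $S$ is empty,
$V$ contains no generator, and $V = 0$. If $S$ is not empty, the triples show
that $S$ contains the neighbors of each of its elements. Then
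$S = \{ 1, \ldots, h \}$, all cells are full, and $V = N_{\RR}$. By Theorem
\ref{crit}, the tangent bundle is stable. \QED

Taking $h = \lfloor n/4 \rfloor$, we obtain the answer to Wuebben's question.

\begin{coro}
For every $n \geq 8$ there is a toric Fano $n$-fold with stable tangent bundle
and Picard number $\lfloor 5n/4 \rfloor + 1 > n+2$.
\label{answer}
\end{coro}

\begin{exam}
{\rm The manifold $X(2,8)$ is a bundle with fiber $V^2 \times V^2$ over
$\PP^1 \times \PP^2 \times \PP^1$. It has $19$ generators and Picard number
$11$. Integration gives $\vol(P) = 5137/36$, $w(\RR x_a) = 2844/5137$, and
\[
\begin{array}{l|c|c}
\mbox{cell} & 5137\, w_C & 5137\, \sigma_{C,a} \\ \hline
y_a,\; z_a & 3380 & 1623 \\
\mbox{pair} & 2826 & 515 \\
\mbox{triple} & 3528 & 155
\end{array}
\]
In agreement with Proposition \ref{weights},
$2844 + 1623 + 515 + 155 = 5137$.}
\end{exam}

\section{Closed chains and K\"ahler--Einstein metrics}

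\begin{defi}
{\rm Let $h \geq 2$. For every $a \in \ZZ/h\ZZ$, take six vectors
$\pm x_a, \pm y_a, \pm z_a$ with $x_a + y_a + z_a = 0$, and a triple with sum
$x_{a+1} - x_a$. The lattice is freely generated by all $x_a$, $y_a$ and two
vectors from each triple. By the proof of Proposition \ref{fano}, these $9h$
vectors are the generators of a tower of dimension $4h$. We denote it by
$Y(h)$.}
\end{defi}

We use three known results. A toric Fano manifold $X$ is K\"ahler--Einstein if
the barycenter of $P(X)$ is $0$ \cite{wz}; the symmetric case, which is the one
occurring here, is due to Batyrev and Selivanova \cite{bs}. The tangent bundle
of a K\"ahler--Einstein Fano manifold is polystable \cite{kob}. Finally, if the
tangent bundle of a toric Fano manifold is polystable but not stable, then
$N_{\RR}$ is a direct sum of two nonzero subspaces whose union contains $G(X)$
(\cite{wue}, Section 5).

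\begin{theo}
The manifold $Y(h)$ has dimension $4h$ and Picard number $5h$. It admits a
K\"ahler--Einstein metric, and its tangent bundle is stable.
\label{ke}
\end{theo}

\Proof The following permutations of the generators preserve the defining
relations, so they extend to lattice automorphisms:

(i) the shift $a \mapsto a+1$;

(ii) the map $(x_a, y_a, z_a) \mapsto (-x_{-a}, -y_{-a}, -z_{-a})$, with the
$a$-th triple sent to the $(-a-1)$-th;

(iii) the exchange of $\pm y_a$ with $\pm z_a$, and the permutations of a
triple.

The barycenter $m$ of $P(Y(h))$ is invariant under all of them. By (i), the
number $\langle m, x_a \rangle$ does not depend on $a$, and by (ii) it is $0$.
By (iii) and the defining relations, $m$ vanishes on the other generators as
well. So $m = 0$, the manifold is K\"ahler--Einstein, and its tangent bundle is
polystable.

Suppose that $N_{\RR} = V' \oplus V''$ and that every generator lies in
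$V' \cup V''$. Each minimal linearly dependent set of generators then lies in
one summand. Such sets include the pairs $\{ v, -v \}$ in a sextuple, the sets
$\{ x_a, y_a, z_a \}$, and the $a$-th triple together with $x_a$ and $x_{a+1}$.
These sets connect all generators. So one of the summands is zero, and the
tangent bundle is stable. \QED

\section{The upper bound for towers}

In this section $X$ is a tower of dimension $n \geq 3$ with blocks
$F_1, \ldots, F_r$. We fix relations (\ref{twist}) for it.

\begin{defi}
{\rm The {\em graph} $\Gamma(X)$ has the vertices $1, \ldots, r$. It has one
arrow $i \rightarrow j$ whenever $F_i$ is a projective space and
$b_{i,u} > 0$ for some $u \in G_j$.}
\end{defi}

\begin{prop}
If $T_X$ is stable, then $\Gamma(X)$ is connected as an undirected graph.
\label{connected}
\end{prop}

\Proof Otherwise, by \ref{relations}(iii), $N_{\RR} = V' \oplus V''$ with two
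nonzero subspaces spanned by complementary subsets of $G(X)$. Then
\[ w(V') + w(V'') = n = \dim V' + \dim V'', \]
contrary to Theorem \ref{crit}. \QED

\begin{prop}
If $T_X$ is stable and $F_j = V^2$, then at least two arrows of $\Gamma(X)$
end at $j$.
\label{two}
\end{prop}

\Proof Put $s_v = \langle m,v \rangle + 1$. By Proposition \ref{relations},
$P(X)$ is the set of non-negative vectors $(s_v)$ satisfying the following
conditions. If $F_i$ is not a projective space, then $(s_v)_{v \in G_i}$
belongs to a fixed copy of $P(F_i)$. If $F_i = \PP^k$, then
\begin{equation}
\sum_{v \in G_i} s_v = d_i + \sum_u b_{i,u} s_u, \qquad
d_i = k + 1 - \sum_u b_{i,u} \geq 1.
\label{slack}
\end{equation}
The span $V$ of $G_j$ is a plane, and restriction to $V$ maps $P(X)$ onto the
hexagon $H$.

Suppose that at most one arrow ends at $j$. If there is an arrow
$i \rightarrow j$, then the equations (\ref{slack}) depend on the point
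$m \in H$ only through the number
\[ d_i + \sum_{u \in G_j} b_{i,u} s_u = \delta + \ell(m), \]
where $\delta$ is a constant and $\ell$ is linear. This number is positive on
$H$. If there is no such arrow, put $\delta = 1$ and $\ell = 0$.

We claim that the volume of the fiber of $P(X)$ over $m$ is
$R(\delta + \ell(m))$ for a polynomial $R$ with non-negative coefficients.
Integrate over the variables of $G_r, G_{r-1}, \ldots, G_1$ in this order,
omitting $G_j$. The integral of a monomial over a simplex (\ref{slack}) is a
positive constant times a power of the right side of (\ref{slack}). Its
integral over a fixed polytope $P(F_i)$ is a positive constant. So each step
takes polynomials with non-negative coefficients to polynomials with
non-negative coefficients, and the claim follows.

All edges of $H$ are at lattice distance $1$ from the origin. The divergence
theorem for the vector field $R(\delta + \ell(m))\, m$ therefore gives
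\[ \sum_{v \in G_j} \vol(P_v) = 2\, \vol(P) +
\int_H \ell(m)\, R'(\delta + \ell(m))\, dm. \]
Since $H = -H$, the last integral equals
\[ \frac{1}{2} \int_H \ell(m) \bigl( R'(\delta + \ell(m)) -
R'(\delta - \ell(m)) \bigr)\, dm. \]
It is non-negative, because $R'$ is non-decreasing on $[0, \infty)$. Thus
$w(V) \geq 2 = \dim V$. As $n \geq 3$, this contradicts Theorem \ref{crit}.
\QED

\begin{theo}
A tower $X$ of dimension $n \geq 3$ with stable tangent bundle satisfies
$\rho(X) \leq \lfloor 5n/4 \rfloor + 1$.
\label{upper}
\end{theo}

\Proof Let $K$ be the sum of the dimensions of the blocks which are projective
spaces. Let $b$ be the number of blocks of the form $V^{2k}$, and let $h$ of
them be equal to $V^2$. The difference $\rho(F) - \dim F$ is $1-k$ for
$\PP^k$, is $1$ for $\tilde{V}^{2k}$, and is $2$ for $V^{2k}$. Summing over
the blocks, we get
\[ \rho(X) - n = r + b - K. \]
By \ref{relations}(i), the graph $\Gamma(X)$ has at most $K$ arrows.
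Proposition \ref{connected} gives $K \geq r-1$, so that
$\rho(X) \leq n + b + 1$. Proposition \ref{two} gives $K \geq 2h$, so that
\[ n \geq K + 2h + 4(b-h) \geq 4b. \]
Hence $\rho(X) \leq n + \lfloor n/4 \rfloor + 1$. \QED

\begin{coro}
For every $n \geq 4$, the largest Picard number of an $n$-dimensional tower
with stable tangent bundle is $\lfloor 5n/4 \rfloor + 1$.
\label{sharp}
\end{coro}

\Proof The upper bound is Theorem \ref{upper}. For $n \geq 8$ it is attained
by $X(\lfloor n/4 \rfloor, n)$. For $4 \leq n \leq 7$ it equals $n+2$. It is
then attained by the toric Fano $V^2$-bundles over $(\PP^1)^{n-2}$ whose
tangent bundles are proved to be stable in \cite{wue}, Theorem 7.2. \QED

\end{document}
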